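# A short proof of periodic propagation of singularities for the heat equation with delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yu and Zhang proved three theorems showing that singularities of the delayed heat equation recur with the period of the delay and gain two parabolic derivatives per period. We derive all three from one short regularity lemma, one elementary integral and the jump formula. The lemma is used with negative exponents, so that the initial value can be treated as a Dirac source. The argument also gives the sharp range of fractional time regularity and shows that one of the original compatibility conditions is redundant.

## 1. Statement and background

Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain, $\tau>0$, $a\in\mathbb R\setminus\{0\}$ and $P=\partial_t-\Delta$. Given $y_0\in L^2(\Omega)$ and $\phi\in L^2((-\tau,0)\times\Omega)$, let $y$ be the mild solution of the delayed heat equation with Dirichlet boundary condition. Thus $y=\phi$ for $-\tau<t<0$, and
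$$
y(t)=e^{t\Delta_D}y_0+a\int_0^t e^{(t-t')\Delta_D}y(t'-\tau)\,dt'\qquad(t\ge0).
$$
Pairing with a function in $C_c^\infty(\Omega)$ and differentiating gives
$$
Py=a\,y(\cdot-\tau,\cdot)\quad\text{in }\mathcal D'((0,\infty)\times\Omega).\tag{1}
$$
Apart from (1), we use only that $y=\phi$ for $t<0$ and that $y\in C([0,\infty);L^2(\Omega))$ with $y(0)=y_0$.

We use the local spaces of [1], dropping the subscript "loc". Let $r,s,j\in\mathbb N=\{0,1,\dots\}$ and $z=(t,x)$. We write $g\in H^s(x)$ if $g$ is $H^s$ near $x$. We write $u\in H^{r,s}(z)$ if $u\in H^r((t-\varepsilon,t+\varepsilon);H^s(U))$ for some $\varepsilon>0$ and some ball $U$ centred at $x$. The spaces $H^{r,s}_+(z)$ and $H^{r,s}_-(z)$ use the intervals $(t,t+\varepsilon)$ and $(t-\varepsilon,t)$ instead. Finally,
$$
\widehat H^{(r,s),2j}(z)=\bigcap_{i=0}^jH^{r+i,\;s+2(j-i)}(z).
$$

Parts A, B and C below are Theorems 2.1, 2.3 and 2.5 of [1], with both sides of each equivalence negated.

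**Theorem (Wang–Yu–Zhang).** Let $x_0\in\Omega$ and $r,s\in\mathbb N$.

**A.** Suppose $\phi\in C_c^\infty((-\tau,0)\times\Omega)$. For all integers $0\le\alpha\le j$,
$$
y_0\in H^s(x_0)\iff y\in H^{\alpha,\;s+1+2(j-\alpha)}(j\tau,x_0)\iff y\in\widehat H^{(0,s+1),2j}(j\tau,x_0).
$$
Moreover, $y$ is smooth on $\big((-\tau,\infty)\setminus\tau\mathbb N\big)\times\Omega$.

**B.** For all $t_0\in(-\tau,0)$ and $j\ge1$,
$$
\phi\in H^{r,s}(t_0,x_0)\iff y\in\widehat H^{(r,s),2j}(t_0+j\tau,x_0).
$$

**C.** For each $j\ge1$, we have $y\in\widehat H^{(r,s),2j}((j-1)\tau,x_0)$ if and only if all of the following hold.

- **(C1)** $\phi\in H^{r,s}_+(-\tau,x_0)$ and $\phi\in H^{r+1,s}_-(0,x_0)\cap H^{r,s+2}_-(0,x_0)$.
- **(C2)** The distributions $g_0=y_0$ and $g_k=a\,\partial_t^{k-1}\phi(-\tau+)+\Delta g_{k-1}$, $1\le k\le r$, belong to $H^{s+1}(x_0)$.
- **(C3)** $\partial_t^k\phi(0-)=g_k$ near $x_0$ for $0\le k\le r$.

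The one-sided traces in (C2) and (C3) exist near $x_0$ when (C1) holds.

### Previous work

The only proof I know of is the original one [1], which uses eleven auxiliary results.

- Part A rests on a series formula for the solution (Theorem 4.1 there) and a local characterization of initial data through time-weighted heat solutions (Proposition 3.2). The latter uses eigenfunction expansions, a comparison of spectral and ordinary Sobolev spaces, and two nested inductions.
- Part B iterates an interior regularity result (Proposition 3.1), which is deduced from maximal regularity and hypoellipticity.
- Part C needs a further regularity theorem up to the initial time (Lemma 5.3), which depends on both propositions.

In related work, Wang, Zhang and Zuazua [2] treat analytic memory kernels. Ding, Liu and Lo [3] compute the jumps of the first two time derivatives at $t=\tau$ for more regular data.

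### What is new

The contribution is a single short proof of A, B and C. The tools are classical. The weighted spaces below are Hörmander's [5, §10.1]. The Lemma is a case of the regularity theory of hypoelliptic operators [5, §11.1], and we prove it in full by the standard device of truncating a fundamental solution. Iterating interior regularity along the delay is the idea used for B in [1].

The simplification comes from two observations.

1. The iteration also works for weights of negative order, so it can be continued backwards to the source $\delta(t)y_0(x)$. Part A then reduces to a one-variable integral.
2. Applying the same interior lemma *across* $t=0$ reduces C to gluing two Sobolev functions. No regularity theory for initial value problems is needed.

Beyond elementary distribution theory and Fourier analysis, we quote one fact [4, Theorem 3.3.3]. The heat kernel
$$
G(t,x)=\mathbf 1_{t>0}\,(4\pi t)^{-n/2}e^{-|x|^2/4t}
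$$
is locally integrable, is smooth away from the origin of $\mathbb R^{1+n}$, and satisfies $PG=\delta_0$.

Sections 2 and 3 contain the whole proof. Section 4 records by-products.

## 2. One lemma and two formulas

Let $(\sigma,\xi)$ be the Fourier variables dual to $(t,x)$, and put
$$
T=1+|\sigma|,\qquad X=1+|\xi|,\qquad \Lambda=T+X^2.
$$
A *weight* is a function $w=T^\alpha X^\beta\Lambda^\gamma$ with real exponents of either sign. Let $B_w$ be the space of tempered distributions $u$ on $\mathbb R^{1+n}$ such that $\hat u$ is a function and $w\hat u\in L^2$. Write $u\in B_w(z)$ if $u$ agrees near $z$ with an element of $B_w$.

Multiplication by $\chi\in C_c^\infty$ preserves $B_w$. Indeed, $w(\zeta+\eta)\le(1+|\eta|)^Nw(\zeta)$ for some $N$, so
$$
w\,|\widehat{\chi u}|\le\big((1+|\cdot|)^N|\hat\chi|\big)*\big(w|\hat u|\big)\in L^1*L^2\subset L^2.
$$
Hence $u\in B_w(z)$ implies $\chi u\in B_w$ for every cutoff $\chi$ supported close enough to $z$. Plancherel's theorem and the binomial expansion of $\Lambda^j=(T+X^2)^j$ now give
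$$
H^{r,s}(z)=B_{T^rX^s}(z),\qquad \widehat H^{(r,s),2j}(z)=B_{T^rX^s\Lambda^j}(z).\tag{2}
$$

**Lemma.** *Let $u$ be a distribution defined near $z$, and let $w$ be a weight. Then*
$$
u\in B_{w\Lambda}(z)\iff Pu\in B_w(z).
$$
*Also, $u$ is smooth near $z$ if and only if $Pu$ is.*

*Proof.* The symbol $p=i\sigma+|\xi|^2$ of $P$ satisfies $1+|p|\asymp\Lambda$, so the forward implications are clear.

For the converses, we may cut off $u$ away from $z$ and assume that it has compact support. Suppose $Pu=f$ on the ball of radius $2\varepsilon$ about $z$, where $f\in B_w$ or $f\in C_c^\infty$. Let $E=\theta G$, where $\theta\in C_c^\infty$ equals $1$ near the origin and is supported in the ball of radius $\varepsilon$. Then $E\in L^1$ and $PE=\delta_0+R$ with $R\in C_c^\infty$. Both $\hat E$ and $p\hat E=1+\hat R$ are bounded, so $|\hat E|\le C/\Lambda$.

Since $E*Pu=u+R*u$, we have
$$
u=E*f-R*u\quad\text{near }z.\tag{3}
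$$
The term $R*u$ lies in $C_c^\infty$. The term $E*f$ lies in $B_{w\Lambda}$ if $f\in B_w$, and is smooth if $f$ is. ∎

**An integral.** For $0\le\alpha<j+\frac12$, the substitution $T=X^2q$ gives
$$
\int_{\mathbb R}\frac{T^{2\alpha}}{\Lambda^{2j+2}}\,d\sigma
=2X^{4\alpha-4j-2}\int_{X^{-2}}^\infty\frac{q^{2\alpha}\,dq}{(1+q)^{2j+2}}
\asymp X^{4\alpha-4j-2}.\tag{4}
$$
The constants do not depend on $\xi$, because the last integral lies between the corresponding integrals over $(1,\infty)$ and $(0,\infty)$.

**The jump formula.** Let $u:(-\varepsilon,\varepsilon)\to L^2(U)$ be continuous except for a possible jump at $0$. Suppose that $Pu=F$ for $t\ne0$, where $F\in L^2((-\varepsilon,\varepsilon)\times U)$. Then
$$
Pu=F+\delta(t)\,\big(u(0+)-u(0-)\big).\tag{5}
$$
To see this, take $\psi\in C_c^\infty(U)$ and apply the one-variable jump formula to $t\mapsto\int u\psi\,dx$. Its derivative for $t\neq0$ is $\int(u\Delta\psi+F\psi)\,dx$, which is integrable near $t=0$.

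## 3. Proof of the theorem

Let $t>-\tau$. By (1), $Py$ near $(t+\tau,x_0)$ is a translate of $ay$ near $(t,x_0)$. Since $a\ne0$, applying the Lemma $j$ times gives, for every weight $w$ and every $j\in\mathbb N$,
$$
\boxed{\;y\in B_w(t,x_0)\iff y\in B_{w\Lambda^j}(t+j\tau,x_0).\;}\tag{6}
$$
Likewise, $y$ is smooth near $(t,x_0)$ if and only if it is smooth near $(t+j\tau,x_0)$.

### Part B

Take $t=t_0$ and $w=T^rX^s$ in (6), and use (2). ∎

### Part A

The function $y=\phi$ is smooth on $(-\tau,0)\times\Omega$. Hence $y$ is smooth on every translate of this set by $j\tau$, $j\in\mathbb N$. This is the last assertion of A.

Since $\phi$ vanishes near $t=0$ and near $t=-\tau$, we have $y=0$ for small $t<0$ and $Py=0$ for small $t>0$. By (5),
$$
Py=\delta(t)\,y_0\quad\text{near }t=0.
$$
Take
$$
w=T^\alpha X^{s+1+2(j-\alpha)}\Lambda^{-j-1}.
$$
By (2), (6) and the Lemma,
$$
y\in H^{\alpha,\;s+1+2(j-\alpha)}(j\tau,x_0)
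\iff y\in B_{w\Lambda}(0,x_0)
\iff \delta(t)\,y_0\in B_w(0,x_0).
$$
A cutoff $\chi$ turns $\delta(t)y_0$ into $\delta(t)\chi(0,\cdot)y_0$. So the last condition says that $\delta(t)\rho y_0\in B_w$ for some $\rho\in C_c^\infty(\Omega)$ equal to $1$ near $x_0$.

The Fourier transform of $\delta(t)\rho y_0$ is $\widehat{\rho y_0}(\xi)$, which does not depend on $\sigma$. By (4), $\int w^2\,d\sigma\asymp X^{2s}$. Therefore
$$
\iint w^2\,|\widehat{\rho y_0}(\xi)|^2\,d\sigma\,d\xi\asymp\int X^{2s}\,|\widehat{\rho y_0}(\xi)|^2\,d\xi,\tag{7}
$$
and the condition is exactly $y_0\in H^s(x_0)$. This proves the first equivalence for each $\alpha=0,\dots,j$. Intersecting over $\alpha$ gives the second. ∎

### Part C

Put $z=(0,x_0)$. By (2), (6) and the Lemma,
$$
y\in\widehat H^{(r,s),2j}((j-1)\tau,x_0)
\iff y\in H^{r+1,s}(z)\cap H^{r,s+2}(z)
\iff Py\in H^{r,s}(z).\tag{8}
$$
These conditions imply (C1): restrict $y$ to $t<0$, where it equals $\phi$, and restrict $Py$ to small $t>0$, where it equals $a\phi(\cdot-\tau)$. So we assume (C1) from now on. It remains to show that the conditions (8) are equivalent to (C3), and that they imply (C2).

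Let $h_k=\partial_t^k\phi(0-)$ for $0\le k\le r$. By (5), near $z$,
$$
Py=F+\delta(t)\,(y_0-h_0),\qquad
F=\begin{cases}P\phi,&t<0,\\ a\phi(\cdot-\tau),&t>0.\end{cases}
$$
By (C1), $F\in H^{r,s}_-(z)\cap H^{r,s}_+(z)$. A nonzero Dirac term is not an $L^2$ function. Also, two $H^r$ functions on adjacent intervals, here with values in $H^s(U)$, join to an $H^r$ function exactly when their derivatives of order less than $r$ match. Thus $Py\in H^{r,s}(z)$ if and only if, near $x_0$,
$$
h_0=y_0,\qquad h_k-\Delta h_{k-1}=a\,\partial_t^{k-1}\phi(-\tau+)\quad(1\le k\le r).
$$
This is the recursion defining the $g_k$, so it is equivalent to (C3).

Finally, suppose the conditions (8) hold, and let $0\le k\le r$. Choose a cutoff $\chi$ equal to $1$ near $z$ with $\chi y\in B_{T^rX^s\Lambda}$. Then
$$
v=\partial_t^k(\chi y)\in B_{X^s\Lambda}\subset H^1(\mathbb R;L^2(\mathbb R^n)),
$$
and $v(0)=h_k=g_k$ near $x_0$. The spatial Fourier transform of $v(0)$ is $\frac1{2\pi}\int\hat v\,d\sigma$. Cauchy–Schwarz and (4) with $\alpha=j=0$ give
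$$
X^{2s+2}\Big|\int\hat v\,d\sigma\Big|^2\le C\int X^{2s}\Lambda^2|\hat v|^2\,d\sigma .
$$
The right side is integrable in $\xi$. Hence $v(0)\in H^{s+1}(\mathbb R^n)$, which gives (C2). ∎

## 4. By-products

**Condition (C2) is redundant.** We showed that (C1) and (C3) imply the conditions (8), and that these imply (C2). So (C2) can be deleted from Part C.

**The sharp time exponent is $j+\frac12$.** For real $\alpha,\beta$, define $H^{\alpha,\beta}(z)=B_{T^\alpha X^\beta}(z)$. Assume the hypothesis of A, and let $j\in\mathbb N$, $\alpha\ge0$ and $\beta\in\mathbb R$. Then
$$
y\in H^{\alpha,\beta}(j\tau,x_0)\iff
\begin{cases}
y_0\in H^{\beta+2\alpha-2j-1}(x_0),&\text{if }\alpha<j+\frac12,\\[2pt]
y_0=0\text{ near }x_0,&\text{if }\alpha\ge j+\frac12.
\end{cases}
$$
The proof of A applies unchanged with $w=T^\alpha X^\beta\Lambda^{-j-1}$. In the second case the integral in (4) diverges for every $\xi$, so the left side of (7) is finite exactly when $\rho y_0=0$. The obstruction for integers $\alpha>j$ is noted in [1, Remark 3.4].

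**The one-sided form of A.** Remark 2.2(iv) of [1] adds that the middle space in A may be replaced by its right-sided version. This also follows from our argument.

Near $(j\tau,x_0)$, the solution is a smooth function plus a distribution supported in $t\ge j\tau$. This holds for $j=0$, and it passes from $j$ to $j+1$ by (3), because $E$ is supported in $t\ge0$. Also, $y\in H^{j,0}(j\tau,x_0)$, by (6) with $t=0$ and $w=1$.

Now suppose $y\in H_+^{\alpha,\beta}(j\tau,x_0)$, with $\alpha,\beta\in\mathbb N$ and $\alpha\le j$. For $i\le\alpha$, the derivative $\partial_t^iy$ is an $L^2$ function near $(j\tau,x_0)$, and it lies in $L^2_tH^\beta_x$ on each side of $t=j\tau$. Hence $y\in H^{\alpha,\beta}(j\tau,x_0)$. The converse is immediate.

**The boundary plays no role.** The proof used only (1), the history, and continuity in $L^2$ for $t\ge0$. It therefore applies on any open set and with any boundary condition, provided the solution has these properties. Extensions of this kind are announced in [1, Remark 2.6(v)].
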